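\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\title{Sharp Lower Tail Bounds for the Displacement of\\ Random Walks on Transitive Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We use intermittent evolving sets to bound the probability that simple random walk on a transitive graph is within distance $r$ of its starting point at time $n$. On every transitive graph of exponential growth this probability is at most $C\exp(-c\min(n/r^2,n^{1/3}))$, and almost surely the distance is eventually at least $c\sqrt{n/\log\log n}$. A related argument bounds the same probability, on every transitive graph, by $Cr$ divided by the expected distance. This settles the problem of whether the mean, median and $L^2$ rates of escape always have the same order. Examples show that all three bounds are sharp.
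\end{abstract}

\section{Introduction}
Let $G$ be an infinite, connected, vertex-transitive graph of degree $d$, for example a Cayley graph of an infinite finitely generated group. Let $X_0,X_1,\dots$ be simple random walk on $G$ started at a vertex $o$, with transition matrix $p$. Write $|x|=\dist(o,x)$ and $p_n=\max_y p^n(o,y)$; for even $n$ this is the return probability. The graph has \emph{exponential growth} if
\[
\omega:=\lim_{r\to\infty}\frac1r\log|B(o,r)|
\]
is positive, where $B(x,r)$ is the ball of radius $r$ about $x$. Our two main results show that the walk is unlikely to be much closer to $o$ than one expects.

\begin{theorem}\label{expthm}
Suppose that $G$ has exponential growth. There are constants $c,C>0$, depending on $G$, such that for all integers $n,r\ge1$,
\begin{equation}\label{gaussian}
\prob(|X_n|\le r)\le Ce^{-cn/r^2}+C\sqrt{p_n}.
\end{equation}
Moreover, almost surely
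\begin{equation}\label{lil}
\liminf_{n\to\infty}\frac{|X_n|}{\sqrt{n/\log\log n}}\ge c.
\end{equation}
\end{theorem}

\begin{theorem}\label{meanthm}
Let $\ell_n=\E\max_{k\le n}|X_k|$. With no assumption on the growth of $G$, there is a constant $C$ such that for all integers $n,r,j\ge 1$,
\begin{equation}\label{tight}
\prob(|X_n|\le r)\le \frac{Cr}{\ell_n}
\qquad\text{and}\qquad
\prob(|X_n|\ge 3j\ell_n)\le 2^{-j}.
\end{equation}
Consequently the median, the mean and the $L^2$ norm of $|X_n|$ all have order $\ell_n$ as $n\to\infty$. If $G$ is unimodular, in particular if it is a Cayley graph, then $C$ is an absolute constant.
\end{theorem}

Both problems come from Hutchcroft's paper \cite{hutchcroft}. He proved an estimate of the form (\ref{gaussian}) under the hypothesis that the spectral profile $\Lambda$ of $G$ satisfies $\Lambda(v^2)\ge c\Lambda(v)$, and suggested that this hypothesis may hold whenever the growth is superpolynomial. Theorem \ref{expthm} gives the estimate unconditionally for exponential growth. We do not verify his hypothesis, and (\ref{gaussian}) is not proved here for intermediate growth. The equivalence of the mean, median and $L^2$ rates of escape is recorded as open in \cite[Section 1.1]{hutchcroft}. The upper tail in (\ref{tight}) follows from a classical argument, and the new part is the lower tail.

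We recall what else was known. Lee and Peres \cite{leeperes} proved that $\E|X_n|\ge c\sqrt n$, and Lee, Peres and Smart \cite{lps} proved that $\prob(|X_n|\le r)\le Cr/\sqrt n$. Theorem \ref{meanthm} replaces $\sqrt n$ in their bound by the true rate of escape. Under exponential growth one has Varopoulos's bound $p_n\le Ce^{-cn^{1/3}}$ \cite{varopoulos}, which turns (\ref{gaussian}) into the bound stated in the abstract. On its own, summed over a ball, it is useful only when $r\le cn^{1/3}$; see \cite{lpsz} for what follows from combining it with \cite{leeperes}. For groups without Shalom's property $H_{\rm FD}$, Peres and Zheng obtained every power of $r/\sqrt n$; see \cite[Section 4.2.2]{zheng}.

In Section \ref{examples} we show that the lamplighter group attains (\ref{gaussian}) and (\ref{lil}), that $\Z$ attains the first bound in (\ref{tight}), and that the hypotheses cannot be dropped.

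\section{Volume Growth and the Probability of Escape in $L$ Steps}
\subsection{Background and notation}
Our proof of Theorem \ref{expthm} uses a process of Morris and Santhakumar \cite{ms}, which builds on the evolving sets of Morris and Peres \cite{mp}. Their idea is to update the evolving set only after a time gap long enough for the walk started in the current set to escape from every set four times as large. They obtain such a gap from linear growth of entropy. We will show that linear growth of $\log|B(o,r)|$ makes one gap, of order $r^2$, work throughout a range of sizes whose endpoints have ratio of order $e^{\omega r}$.

Let $V$ be the vertex set. The matrix $p$ is symmetric, and we write $P$ for the corresponding operator on $\ell^2(V)$. For $S,B\subset V$ put
\[
Q_t(S,B)=\sum_{x\in S}\sum_{y\in B}p^t(x,y),
\]
and note that $Q_t(S,B)\le\min(|S|,|B|)$. The Dirichlet form is
\[
\en(f)=\langle (I-P)f,f\rangle=\frac12\sum_{x,y}p(x,y)\big(f(x)-f(y)\big)^2 .
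\]
Since $1-\lambda^t\le t(1-\lambda)$ for $\lambda\in[-1,1]$, the spectral theorem gives
\begin{equation}\label{tstep}
\langle (I-P^t)f,f\rangle\le t\,\en(f).
\end{equation}

We need the following standard facts; see Chapters 6 and 8 of \cite{lp}. The graph is \emph{amenable} if $\inf Q_1(S,S^c)/|S|=0$, the infimum being over finite nonempty sets. If $G$ is not amenable then $p_n\le\theta^n$ for some $\theta<1$. Since $|B(o,r)|\le(d+1)^r$, in that case there are $c,C>0$ such that
\begin{equation}\label{nonamen}
\prob\Big(\min_{k\ge n}|X_k|\le cn\Big)\le Ce^{-cn}\qquad\text{for all }n.
\end{equation}
The graph is \emph{unimodular} if its automorphism group $\Gamma$ is. Cayley graphs and amenable transitive graphs are unimodular \cite{sw}. For a unimodular graph, the Haar measure $\nu$ of $\Gamma$ can be normalized so that $\nu\{\gamma:\gamma a=x\}=1$ for all $a,x\in V$. Thus, for nonnegative or summable $F$,
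\begin{equation}\label{haar}
\int F(\gamma^{-1}x)\,d\nu(\gamma)=\sum_{a\in V}F(a).
\end{equation}
Unimodular graphs also satisfy the mass transport principle: $\sum_xF(o,x)=\sum_xF(x,o)$ for every nonnegative $F$ on $V\times V$ that is invariant under the diagonal action of $\Gamma$.

\begin{lemma}\label{embedding}
Suppose that $G$ is unimodular. Let $f\ge0$ be finitely supported with $\|f\|_2=1$, and define $\Phi_x(\gamma)=f(\gamma^{-1}x)$. Then each $\Phi_x$ is a nonnegative unit vector in $L^2(\nu)$, and
\begin{align}
\sum_yp^t(x,y)\langle\Phi_x,\Phi_y\rangle&=\langle f,P^tf\rangle,\label{inner}\\
\sum_yp^t(x,y)\|\Phi_x-\Phi_y\|^2&\le 2t\,\en(f),\label{walkmove}\\
\|\Phi_x-\Phi_y\|&\le\dist(x,y)\sqrt{2d\,\en(f)}.\label{pathmove}
\end{align}
\end{lemma}
\begin{proof}
By invariance of $p$, the left side of (\ref{inner}) is $\int f(\gamma^{-1}x)(P^tf)(\gamma^{-1}x)\,d\nu(\gamma)$, so (\ref{inner}) follows from (\ref{haar}). The case $t=0$ says that $\|\Phi_x\|=1$. Expanding the square and using (\ref{tstep}) gives (\ref{walkmove}). The case $t=1$ of (\ref{walkmove}) gives (\ref{pathmove}) for neighbors, and the triangle inequality gives it in general.
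\end{proof}

\subsection{Trapped sets}
Let $L\ge1$ be an integer. Call a finite nonempty set $S$ \emph{$L$-trapped} if
\[
Q_L(S,B)\ge |S|/2\quad\text{for some $B$ with }|B|\le4|S|.
\]
Let $M(L)$ be the smallest size of an $L$-trapped set. If $G$ is amenable then $M(L)$ is finite, because (\ref{tstep}) gives $Q_L(S,S^c)\le L\,Q_1(S,S^c)$. The next lemma is a Cheeger type argument that passes between trapped sets and functions of small energy.

\begin{lemma}\label{trapped}
\textup{(i)} If there is an $L$-trapped set of size $N$, then there is a function $f\ge0$ with
\[
\|f\|_2=1,\qquad|\supp f|\le32N,\qquad f^2\le 2^{11}/N,\qquad \en(f)\le2^{10}/L.
\]
\textup{(ii)} If $h\ge0$ and $|\supp h|<M(L)$, then $\|h\|_2^2\le8L\,\en(h)$.
\end{lemma}
\begin{proof}
(i) Take $S$ and $B$ as in the definition, with $|S|=N$, and let $u=(I+P)P^L\ind_S$. Then $0\le u\le2$ and $\sum_xu(x)=2N$. On $[-1,1]$ we have
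\[
(1-\lambda)(1+\lambda)^2\lambda^{2L}\le2(1-\lambda^2)\lambda^{2L}\le2/L,
\]
so $\en(u)\le2N/L$. Let $g=(u-\frac1{16})_+$. Then $\en(g)\le\en(u)$ and $|\supp g|\le32N$. Also
\[
\sum_xg(x)\ge Q_L(S,B)-\frac{|B|}{16}\ge\frac N4,
\]
so $\|g\|_2^2\ge N/512$ by Cauchy--Schwarz. Take $f=g/\|g\|_2$.

(ii) For $s>0$ the set $S_s=\{h^2>s\}$ is not $L$-trapped, so $Q_L(S_s,S_s^c)\ge|S_s|/2$. Integrating over $s$, and then using Cauchy--Schwarz and (\ref{tstep}), we get
\[
\frac12\|h\|_2^2\le\frac12\sum_{x,y}p^L(x,y)\,|h(x)^2-h(y)^2|\le\sqrt{2L\,\en(h)}\;\|h\|_2 .\qedhere
\]
\end{proof}

The following lemma is the main step in the proof of Theorem \ref{expthm}. The isoperimetric inequality of Coulhon and Saloff-Coste \cite{csc} implies that $M(L)$ is at least exponential in $\sqrt L$. We need the same lower bound for a \emph{ratio} of two values of $M$, however large these values are.

\begin{lemma}\label{ratio}
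Suppose that $G$ is amenable, and let $K=2^{21}$. For all integers $r\ge1$ and $L\ge dr^2$,
\[
M(KL)\ge2^{-22}\,e^{\omega r}\,M(L).
\]
\end{lemma}

The proof shows that the support of a function of small energy has large overlaps with its translates, and then covers a large ball by chains of overlapping translates. The first step is a form of IMS localization \cite[Chapter 3]{cfks}. The second resembles the path counting in the proof of the Balog--Szemer\'edi--Gowers theorem \cite[Section 6.4]{taovu}.

\begin{proof}
Put $N=M(KL)$ and $v=M(L)$. Let $f$ be given by Lemma \ref{trapped}(i) for a $KL$-trapped set of size $N$, so that $\en(f)\le2^{-11}/L$. Let $A=\supp f$, and let $\Phi$ be as in Lemma \ref{embedding}. For $x\in V$, let $\nu_x$ be the probability measure on $\Gamma$ with density $\Phi_x^2$ with respect to $\nu$. This density is at most $2^{11}/N$. If $\dist(x,y)\le r$, then for every measurable $W\subset\Gamma$, Cauchy--Schwarz and (\ref{pathmove}) give
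\begin{equation}\label{tv}
|\nu_x(W)-\nu_y(W)|\le\frac12\int|\Phi_x^2-\Phi_y^2|\,d\nu\le\|\Phi_x-\Phi_y\|\le\frac1{32}.
\end{equation}

\emph{Step 1: most overlaps are large.} Define
\[
H=\{\gamma\in\Gamma:|A\cap\gamma A|\ge v\}.
\]
By (\ref{haar}) we have $\int|A\cap\gamma A|\,d\nu=|A|^2$, and hence
\begin{equation}\label{sizeH}
\nu(H)\le|A|^2/v\le2^{10}N^2/v.
\end{equation}
The function $h_\gamma(x)=f(x)\Phi_x(\gamma)$ has support $A\cap\gamma A$, and
\[
\big(h_\gamma(x)-h_\gamma(y)\big)^2\le2\Phi_x(\gamma)^2\big(f(x)-f(y)\big)^2+2f(y)^2\big(\Phi_x(\gamma)-\Phi_y(\gamma)\big)^2 .
\]
Multiply by $\frac12p(x,y)$, sum and integrate. Using $\|\Phi_x\|=1$ for the first term and (\ref{walkmove}) for the second, we find that $\int\en(h_\gamma)\,d\nu\le4\en(f)$. Lemma \ref{trapped}(ii) applies to $h_\gamma$ when $\gamma\notin H$. Therefore
\[
\sum_xf(x)^2\nu_x(H^c)=\int_{H^c}\|h_\gamma\|_2^2\,d\nu(\gamma)\le32L\,\en(f)\le\frac1{64}.
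\]
Let $A'=\{x\in A:\nu_x(H^c)\le\frac18\}$. By Markov's inequality,
\begin{equation}\label{goodpart}
\sum_{x\notin A'}f(x)^2\le\frac18 .
\end{equation}

\emph{Step 2: extending a chain.} Suppose that $x\in\gamma A'$ and $\dist(x,y)\le r$. We claim that the set
\[
W=\{\eta\in\gamma H: y\in\eta A'\}
\]
satisfies
\begin{equation}\label{extend}
\nu(W)\ge2^{-12}N .
\end{equation}
Left invariance of $\nu$ gives $\nu_x\big((\gamma H)^c\big)=\nu_{\gamma^{-1}x}(H^c)\le\frac18$. By (\ref{haar}) and (\ref{goodpart}) we have $\nu_y\{\eta:y\notin\eta A'\}\le\frac18$. Together with (\ref{tv}), these show that
\[
\nu_x(W)\ge1-\tfrac18-\tfrac18-\tfrac1{32}\ge\tfrac12.
\]
The bound on the density of $\nu_x$ now gives (\ref{extend}).

\emph{Step 3: counting chains.} Fix $x_0\in A'$ and let $\gamma_0$ be the identity. Call $(\gamma_1,\dots,\gamma_k)\in\Gamma^k$ a \emph{chain} if $\gamma_i\in\gamma_{i-1}H$ for $1\le i\le k$. The set of chains has product measure $\nu(H)^k$.

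Given $z\in B(x_0,kr)$, choose vertices $x_1,\dots,x_k$ with $x_k=z$ and $\dist(x_{i-1},x_i)\le r$. By Fubini's theorem and $k$ applications of (\ref{extend}), the chains with $x_i\in\gamma_iA'$ for every $i$ have measure at least $(2^{-12}N)^k$. All of these satisfy $z\in\gamma_kA$. On the other hand, a given chain satisfies $z\in\gamma_kA$ for only $|A|$ vertices $z$. Summing over $z$ and using (\ref{sizeH}),
\[
|B(x_0,kr)|\,(2^{-12}N)^k\le|A|\,\nu(H)^k\le|A|\,(2^{10}N^2/v)^k .
\]
Taking $k$th roots and letting $k\to\infty$ yields $e^{\omega r}\le2^{22}N/v$.
\end{proof}

\section{The Intermittent Evolving Set Process}

\textbf{Definition (Evolving Sets With Time Gap $L$).} We use the process of \cite{ms} with all time gaps equal. Fix an integer $L\ge1$ and a finite nonempty set $A$. Let $U_1,U_2,\dots$ be independent and uniform on $(0,1]$. Put $S_0=A$ and
\[
S_{j+1}=\big\{y:Q_L(S_j,\{y\})\ge U_{j+1}\big\}.
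\]
The sets $S_j$ are finite, and the empty set is absorbing. The set $S_j$ corresponds to time $jL$ of the walk, in the following sense.

\begin{lemma}\label{flow}
The sequence $|S_j|$ is a martingale. If $jL\le t$, then
\[
Q_t(A,A)\le\E\min(|S_j|,|A|).
\]
\end{lemma}
\begin{proof}
Since $Q_L(S_j,\{y\})\le1$, we have
\begin{equation}\label{member}
\prob(y\in S_{j+1}\mid S_0,\dots,S_j)=Q_L(S_j,\{y\}).
\end{equation}
Summing over $y$ gives the martingale property. By induction, (\ref{member}) also gives $\prob(y\in S_j)=Q_{jL}(A,\{y\})$. Hence $Q_t(A,A)=\E\,Q_{t-jL}(S_j,A)$, which is at most $\E\min(|S_j|,|A|)$.
\end{proof}

\section{Relating Small Balls and Evolving Sets}

If the process is started from a single vertex, then summing over a ball costs a factor $|B(o,r)|$. We avoid this by starting from the support of an almost invariant function. A reduction of this kind also underlies the main inequality of \cite{hutchcroft}. Because our function comes from a set that is trapped for a time of order $r^2$, it controls $r^2$ consecutive steps of the walk at once. This is what gives (\ref{lil}).

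\begin{lemma}\label{balls}
Suppose that $G$ is amenable. Let $r\ge1$ be an integer and put $L=2^{34}dr^2$. There is a finite nonempty set $A$ with
\begin{equation}\label{room}
|A|\le2^{27}e^{-\omega r}M(L)
\end{equation}
such that the evolving set process with time gap $L$ started from $A$ satisfies
\[
\prob\Big(\min_{n\le k\le n+r^2}|X_k|\le r\Big)\le2^{17}\,\E\min\Big(1,\frac{|S_{\lfloor n/L\rfloor}|}{|A|}\Big)\qquad\text{for all }n\ge1.
\]
\end{lemma}
\begin{proof}
Let $L_0=2^{13}dr^2$, so that $L=KL_0$, and let $v=M(L_0)$. Let $f$ be given by Lemma \ref{trapped}(i) for an $L_0$-trapped set of size $v$, and let $A=\supp f$. Since $|A|\le32v$, Lemma \ref{ratio} gives (\ref{room}).

Let $\Phi$ be as in Lemma \ref{embedding}. We have $\en(f)\le1/(8dr^2)$. Put $t=n+r^2$, and let $\sigma$ be the first time $k\ge n$ with $|X_k|\le r$. On the event $\{\sigma\le t\}$, the bounds (\ref{pathmove}) and (\ref{walkmove}) and the strong Markov property give
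\[
\|\Phi_o-\Phi_{X_\sigma}\|^2\le\frac14,\qquad
\E\big[\|\Phi_{X_\sigma}-\Phi_{X_t}\|^2\;\big|\;X_0,\dots,X_\sigma\big]\le\frac14 .
\]
On this event the conditional expectation of $\|\Phi_o-\Phi_{X_t}\|^2$ is therefore at most $1$, and that of $\langle\Phi_o,\Phi_{X_t}\rangle$ is at least $\frac12$. The inner product is never negative. So by (\ref{inner}) and the bound $f^2\le2^{11}/v$,
\[
\prob(\sigma\le t)\le2\langle f,P^tf\rangle\le\frac{2^{12}}v\,Q_t(A,A)\le2^{17}\,\frac{Q_t(A,A)}{|A|}.
\]
Lemma \ref{flow} completes the proof.
\end{proof}

\section{Decay of $\E\sqrt{|S_j|}$}

The square root of $|S_j|$ decays geometrically in expectation until the set is large enough to be trapped. This leads to the following bound.

\begin{theorem}\label{decay}
For the evolving set process with time gap $L$ started from $A$, and every $j\ge0$,
\[
\E\min\Big(1,\frac{|S_j|}{|A|}\Big)\le\Big(\frac{15}{16}\Big)^j+\frac{|A|}{M(L)}.
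\]
\end{theorem}

We first treat a single update. The argument is that of \cite[Section 5]{ms}, and we include it for completeness.

\begin{lemma}\label{onestep}
If $|S|<M(L)$, then $\E\big[\sqrt{|S_{j+1}|}\;\big|\;S_j=S\big]\le\frac{15}{16}\sqrt{|S|}$.
\end{lemma}
\begin{proof}
We may assume that $S$ is nonempty. Condition on $S_j=S$ and let $R=|S_{j+1}|/|S|$, so that $\E R=1$. The possible values of $S_{j+1}$ form a finite nested family. Let $B$ be the largest one of size less than $4|S|$, or the empty set if there is none. Then $S_{j+1}\subset B$ unless $R\ge4$. By (\ref{member}), and since $S$ is not $L$-trapped,
\[
\E\big[R\,\ind(R\ge4)\big]\ge\frac{\E|S_{j+1}\setminus B|}{|S|}=\frac{Q_L(S,B^c)}{|S|}\ge\frac12 .
\]
Now take expectations in
\[
\sqrt R=\frac{1+R}2-\frac{(\sqrt R-1)^2}2\le\frac{1+R}2-\frac R8\,\ind(R\ge4).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
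Let $\tau$ be the first $i$ with $|S_i|\ge M(L)$. The maximal inequality for nonnegative martingales gives $\prob(\tau<\infty)\le|A|/M(L)$. Lemma \ref{onestep} and induction give
\[
\E\Big[\sqrt{|S_j|}\,\ind(\tau\ge j)\Big]\le\Big(\frac{15}{16}\Big)^j\sqrt{|A|}.
\]
Bound $\min(1,|S_j|/|A|)$ by $\sqrt{|S_j|/|A|}$ when $\tau\ge j$, and by $1$ otherwise.
\end{proof}

We can now prove the first main theorem.

\begin{proof}[Proof of Theorem \ref{expthm}]
We first show that for all integers $n,r\ge1$,
\begin{equation}\label{window}
\prob\Big(\min_{n\le k\le n+r^2}|X_k|\le r\Big)\le C_0\big(e^{-c_0n/r^2}+e^{-\omega r}\big).
\end{equation}
If $G$ is amenable, this follows from Lemma \ref{balls} and Theorem \ref{decay}, and both $C_0$ and $c_0d$ are absolute constants. If $G$ is not amenable, then (\ref{nonamen}) covers the case $r\le cn$. When $r>cn$ the ratio $n/r^2$ is bounded, so (\ref{window}) holds once $C_0$ is large enough.

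Next we recover Varopoulos's bound. The sequence $p_n$ is nonincreasing, and $p_n=\prob(X_n=o)$ for even $n$. So (\ref{window}) with $r=\lceil n^{1/3}\rceil$ gives $p_n\le C_1e^{-c_1n^{1/3}}$. Let $a=c_1/(2\log(d+1))$. If $r\le an^{1/3}$, then
\[
\prob(|X_n|\le r)\le(d+1)^rp_n\le e^{c_1n^{1/3}/2}p_n\le\sqrt{C_1p_n}.
\]
If $r>an^{1/3}$, then $e^{-\omega r}\le e^{-\omega a^3n/r^2}$, and we use (\ref{window}). This proves (\ref{gaussian}).

For (\ref{lil}), let $r_j=\big\lfloor\sqrt{c_02^{j-1}/\log j}\big\rfloor$ for large $j$. The interval $[2^j,2^{j+1}]$ is covered by $O(\log j)$ intervals of the form $[n,n+r_j^2]$ with $n\ge2^j$. By (\ref{window}),
\[
\prob\Big(\min_{2^j\le k\le2^{j+1}}|X_k|\le r_j\Big)=O\Big(\big(j^{-2}+e^{-\omega r_j}\big)\log j\Big).
\]
The right side is summable, so (\ref{lil}) follows from the Borel--Cantelli lemma.
\end{proof}

\section{Time Gaps Adapted to the Rate of Escape}

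To prove Theorem \ref{meanthm} we again use time gaps just long enough to give a fixed chance of escape. Here they are applied to the walk itself, and they shrink with the radius of the ball to be left. The first lemma tells us how long they must be. It is an argument of Hoffmann-J{\o}rgensen type \cite{hj}. Let $D_n=\max_{k\le n}|X_k|$, so that $\ell_n=\E D_n$ and $1\le\ell_n\le n$.

\begin{lemma}\label{gaps}
Let $n,j,a$ be positive integers.
\begin{enumerate}
\item[\textup{(i)}] We have $\prob(D_n\ge3j\ell_n)\le2^{-j}$.
\item[\textup{(ii)}] If $a<\ell_n/2$, then $\prob(D_n\ge a)>\frac12$.
\item[\textup{(iii)}] If $1\le L\le n$, then $\ell_L\ge L\ell_n/(2n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply the strong Markov property at the first time the walk is at distance $a$ from $o$. By transitivity, $\prob(D_n\ge a+b)\le\prob(D_n\ge a)\prob(D_n\ge b)$, and so $\prob(D_n\ge ja)\le\prob(D_n\ge a)^j$. Taking $a=\lceil2\ell_n\rceil\le3\ell_n$ and using Markov's inequality gives (i). If $\prob(D_n\ge a)\le\frac12$, then $\ell_n\le a\sum_{j\ge0}2^{-j}=2a$, which gives (ii). Finally, $\ell_n$ is nondecreasing and subadditive, so $\ell_n\le\lceil n/L\rceil\ell_L$. This gives (iii).
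\end{proof}

Next we show that a walk started far away spends little time in a small ball.

\begin{lemma}\label{visits}
Let $n,s,\rho$ be positive integers, and define $g(x)=\sum_{k=0}^nQ_k(\{x\},B(o,s))$. If $|x|\ge\rho$, then $g(x)\le12ns/\rho$.
\end{lemma}
\begin{proof}
Since $g\le n+1$, we may assume that $\rho\ge2s$. Fix an integer $t$ with $s\le t\le\rho$. A walk from $x$ cannot visit $B(o,s)$ before it reaches the sphere of radius $t$, so $g(x)\le\max_{|y|=t}g(y)$. If a walk started on this sphere is in $B(o,s)$, then its distance from its own starting point lies in $[t-s,t+s]$. By transitivity,
\[
g(x)\le\sum_{k=0}^n\prob\big(t-s\le|X_k|\le t+s\big).
\]
Summing over $t$ gives $(\rho-s+1)\,g(x)\le(n+1)(2s+1)\le6ns$.
\end{proof}

The last lemma lets us pass from an average over time to a single time.

\begin{lemma}\label{monotone}
If $G$ is unimodular and $2k\le n$, then $\prob(|X_n|\le r)\le\prob(|X_{2k}|\le2r)$.
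\end{lemma}
\begin{proof}
Define
\[
I_r(x,y)=\sum_{a,b}p^k(x,a)\,p^k(y,b)\,\ind\big(\dist(a,b)\le r\big).
\]
Apply the mass transport principle to $F(a,x)=p^k(a,x)\,Q_{n-k}(\{x\},B(a,r))$. Since $p$ is symmetric, the result is
\begin{equation}\label{recenter}
\prob(|X_n|\le r)=\sum_yp^{n-2k}(o,y)\,I_r(o,y).
\end{equation}
The same identity with $2k$ and $2r$ in place of $n$ and $r$ shows that $I_{2r}(y,y)=\prob(|X_{2k}|\le2r)$ for every $y$. By (\ref{recenter}), it is now enough to prove that
\begin{equation}\label{cs}
I_r(x,y)^2\le I_{2r}(x,x)\,I_{2r}(y,y).
\end{equation}

Write $\alpha=p^k(x,\cdot)$ and $\beta=p^k(y,\cdot)$. In the sums below, $(a,b)$ ranges over the pairs with $\alpha(a)\beta(b)>0$ and $\dist(a,b)\le r$. By Cauchy--Schwarz,
\[
I_r(x,y)^2\le\bigg(\sum_{(a,b)}\alpha(a)\beta(b)\frac{\beta(B(a,r))}{\alpha(B(b,r))}\bigg)
\bigg(\sum_{(a,b)}\alpha(a)\beta(b)\frac{\alpha(B(b,r))}{\beta(B(a,r))}\bigg).
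\]
In the first factor, use $B(a,r)\subset B(b,2r)$ and then sum over $a$. The denominator cancels, and what remains is at most $\sum_b\beta(b)\beta(B(b,2r))=I_{2r}(y,y)$. In the same way the second factor is at most $I_{2r}(x,x)$. This proves (\ref{cs}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{meanthm}]
The second bound in (\ref{tight}) follows from Lemma \ref{gaps}(i). If $G$ is not unimodular then it is not amenable, and (\ref{nonamen}) gives $\prob(|X_n|\le r)\le Cr/n\le Cr/\ell_n$. So suppose that $G$ is unimodular. We may also suppose that $\ell_n\ge88$, since otherwise the first bound holds with $C=88$.

Let $2^J$ be the largest power of $2$ not exceeding $\ell_n/88$, and put $\rho_j=2^{J-j}$. Set $T_0=0$, and for $0\le j\le J$ define
\[
L_j=\Big\lceil\frac{10\rho_jn}{\ell_n}\Big\rceil,\qquad T_{j+1}=T_j+2L_j .
\]
Since $\ell_n\le n$, we have $L_j\le11\rho_jn/\ell_n$, and so $T_{J+1}\le44\rho_0n/\ell_n\le n/2$.

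Say that \emph{stage $j$ succeeds} if $|X_k|\ge\rho_j$ for some $k\in[T_j,T_{j+1}]$. Lemma \ref{gaps}(iii) gives $\ell_{L_j}\ge5\rho_j$. By Lemma \ref{gaps}(ii), in each half of the stage the walk has conditional probability at least $\frac12$ of reaching distance $2\rho_j$ from where that half began. If it does, the stage succeeds by the triangle inequality. Hence, given the walk up to time $T_j$, stage $j$ fails with probability at most $\frac14$.

Let $\kappa$ be the first successful stage, and let $\sigma$ be the first time $k$ in that stage with $|X_k|\ge\rho_\kappa$. If every stage fails, put $\kappa=J+1$ and $\sigma=T_{J+1}$. Then $\sigma$ is a stopping time, $\sigma\le n/2$, and $\prob(\kappa\ge j)\le4^{-j}$. Let $g$ be as in Lemma \ref{visits} with $s=2r$. That lemma gives $g(X_\sigma)\le24nr/\rho_\kappa$ when $\kappa\le J$. The same bound holds when $\kappa=J+1$, because $g\le n+1$. By the strong Markov property,
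\[
\sum_{n/2\le k\le n}\prob(|X_k|\le2r)\le\E\,g(X_\sigma)\le\sum_{j=0}^{J+1}4^{-j}\,\frac{24nr\,2^j}{\rho_0}\le\frac{48nr}{\rho_0}.
\]
As $n\ge88$, there are at least $n/5$ even integers in $[n/2,n]$. By Lemma \ref{monotone}, each contributes at least $\prob(|X_n|\le r)$ to the left side. Since $\rho_0\ge\ell_n/176$, we obtain the first bound in (\ref{tight}) with $C=240\cdot176$.

Finally, $\ell_n\to\infty$ because $G$ is infinite. So for large $n$ we may take $r=\lfloor\ell_n/(4C)\rfloor$ in (\ref{tight}), and we find that $|X_n|\ge\ell_n/(4C)$ with probability at least $\frac34$. This bounds the median, the mean and the $L^2$ norm of $|X_n|$ from below by multiples of $\ell_n$. The second bound in (\ref{tight}) gives the matching upper bounds.
\end{proof}

\section{Sharpness of the Bounds and Necessity of the Hypotheses}\label{examples}

Let $G$ be the Cayley graph of the lamplighter group $\Z_2\wr\Z$ in which a step either moves the lamplighter by one unit or switches the lamp at its position. This graph has exponential growth. If the lamplighter stays in $[-k,k]$ up to time $n$, where $k\ge1$, then $X_n$ can be reached from $o$ with at most $5k$ moves and $2k+1$ switches. Thus $|X_n|\le8k$. The lamplighter performs a lazy simple random walk on $\Z$, so it stays in $[-k,k]$ with probability at least $e^{-Cn/k^2}$. Hence for $r\ge8$ and even $n$,
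\[
\prob(|X_n|\le r)\ge\max\big(e^{-C'n/r^2},\,p_n\big).
\]
This matches (\ref{gaussian}) up to the constants in the exponents. By Chung's law of the iterated logarithm \cite{chung}, the lamplighter almost surely stays within $C\sqrt{n/\log\log n}$ of the origin up to time $n$ for infinitely many $n$. So the limit inferior in (\ref{lil}) is finite. (See \cite{revelle} for laws of this kind on wreath products.)

On $\Z^k$, the probability $\prob(|X_n|\le r)$ has order $(r/\sqrt n)^k$ for $1\le r\le\sqrt n$. Taking $r$ of order $\sqrt n/\log n$ shows that (\ref{gaussian}) fails without an assumption on growth. Taking $k=1$ shows that the first bound in (\ref{tight}) cannot be improved in general.

Theorem \ref{meanthm} also fails for general graphs of bounded degree. Join the origin $o$ of $\Z^3$ by an edge to a vertex of the $3$-regular tree. With positive probability the walk enters the tree at once and stays there, so $\ell_n$ has order $n$. With positive probability it steps into $\Z^3$ and never returns to $o$, so $\prob(|X_n|\le n^{2/3})$ is bounded away from zero.

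\end{document}
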